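\documentclass[letterpaper, 12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Scalar Averages and State Preserving Approximations of Homogeneous C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a state on a unital homogeneous C*-algebra that remains faithful on its GNS von Neumann algebra. Eckhardt proved that the identity is then a pointwise limit of finite-rank, unital completely positive maps preserving $\phi$. We give a short, elementary proof, in which the maps are ordinary averages corrected by a term of rank one. We also reduce his counterexample on $M_2\otimes C[0,1]$ to the Schwarz inequality, and find that for faithful states his sufficient condition is also necessary.
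\end{abstract}

\maketitle

\section{Introduction}

Reduced free products preserve exactness, by a theorem of Dykema \cite{Dykema04}, but they can destroy nuclearity. Between these two properties lies the completely contractive approximation property (CCAP), which asks that the identity be a pointwise limit of finite-rank complete contractions. Ricard and Xu \cite{Ricard06} proved that the CCAP passes to a reduced free product when the approximations of the factors are suitably compatible with the given states, and Borst \cite{Borst} carried their result over to graph products. Eckhardt \cite{Eckhardt} named the simplest form of this compatibility, which also appears in \cite[Section 4.2]{Skoufranis}:

\begin{defn}
A state $\phi$ on a unital C*-algebra $A$ is \textbf{CP-approximable} if $\mathrm{id}_A$ is a point-norm limit of finite-rank, unital completely positive maps $T:A\to A$ with $\phi\circ T=\phi$.
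\end{defn}

\begin{theorem}[Ricard \& Xu, {\cite[Proposition 4.11]{Ricard06}}]\label{thm:RX}
A reduced free product of unital C*-algebras, taken with respect to CP-approximable states whose GNS representations are faithful, has the CCAP.
\end{theorem}

The main theorem of \cite{Eckhardt} says that every GNS-faithful state (Definition \ref{defn:GNS}) on $M_n\otimes C(X)$ is CP-approximable. The same paper shows by example that ordinary faithfulness is not enough. Our aims are (i) to give a simpler proof of the theorem and (ii) to do the same for the example.

The only earlier proof of the theorem known to us is Eckhardt's. He represents $\phi$ by a matrix-valued density $g$ and makes his maps preserve $\phi$ exactly, by conjugating with $g^{1/2}$ and with inverse square roots of averages of $g$. Most of his argument consists of estimates showing that these conjugations almost cancel. We ask at first only for an inequality $\phi\circ S\leq\lambda\phi$ with $\lambda$ close to $1$. Averages against scalar probability measures achieve this. Such averages are automatically close to the identity when taken over small sets, so no perturbation estimates are needed. A rank-one term then restores equality.

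We keep from \cite{Eckhardt} the ideas of cutting $X$ into pieces on which $g$ is nearly constant, attaching the remainder to one piece, and smoothing by a partition of unity. Rank-one corrections are also a known device: see the proof of \cite[Lemma 2.2]{Eckhardt}, which draws on \cite[Proposition 4.5]{Ricard06}. No result of \cite{Eckhardt} is assumed below.

Section \ref{sec:example} treats the example. Section \ref{sec:main}, which is independent of it, contains the proof of the theorem. In Section \ref{sec:remarks} we prove a converse for faithful states.

We abbreviate ``unital completely positive'' to UCP and identify $M_n\otimes C(X)$ with $C(X,M_n)$. The unnormalized trace on $M_n$ is $\Tr$. For self-adjoint matrices, $a<b$ means that $b-a$ is positive definite; this is an open condition on the pair $(a,b)$. Measures are finite, positive, regular Borel measures, and partitions of unity are finite and continuous.

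\section{A faithful state that is not CP-approximable}\label{sec:example}

We first record a constraint on finite-rank maps that preserve a faithful state, and then apply it to Eckhardt's state.

\subsection{An inequality}
States on $A$ are identified with their normal extensions to $A^{**}$.

\begin{lemma}\label{lem:schwarz}
Let $\phi$ be a faithful state on a unital C*-algebra $A$, and let $T:A\to A$ be a finite-rank UCP map preserving $\phi$. If $p\in A^{**}$ is a projection with $\phi(p)=1$, then
\[
\phi(T(a)^*T(a))\leq\phi(a^*pa)\qquad(a\in A).
\]
\end{lemma}

\begin{proof}
The normal extension of $T$ to $A^{**}$ is UCP and preserves $\phi$. Since $T$ has finite rank, this extension still takes values in $A$. Put $q=1-p$. Then $T(q)$ is a positive element of $A$ annihilated by $\phi$, so $T(q)=0$. The Schwarz inequality gives $T(qa)T(qa)^*\leq\|a\|^2T(q)=0$, whence $T(a)=T(pa)$. Using it again, we get $T(a)^*T(a)\leq T(a^*pa)$. Now apply $\phi$.
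\end{proof}

\subsection{Eckhardt's example}
Take a Borel set $E\subseteq[0,1]$ such that $E$ and its complement $E^c$ both meet every nonempty open set in positive Lebesgue measure \cite{Rudin83}. Then
\[
\phi(h)=\int_E h_{11}(t)\,dt+\int_{E^c}h_{22}(t)\,dt
\]
is a faithful state on $M_2\otimes C[0,1]$.

\begin{proposition}[cf.\ {\cite[Proposition 2.3]{Eckhardt}}]
Every finite-rank UCP map $T$ on $M_2\otimes C[0,1]$ that preserves $\phi$ vanishes on all elements with zero diagonal. Hence $\phi$ is not CP-approximable.
\end{proposition}

\begin{proof}
The Borel function $p=\operatorname{diag}(1_E,1_{E^c})$ defines a projection in the bidual with $\phi(p)=1$. If $a$ has zero diagonal, then $a^*pa=\operatorname{diag}(|a_{21}|^21_{E^c},|a_{12}|^21_E)$, so $\phi(a^*pa)=0$. Lemma \ref{lem:schwarz} and faithfulness give $T(a)=0$.
\end{proof}

\section{Approximation for GNS-faithful states}\label{sec:main}

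Throughout this section $X$ is an arbitrary compact Hausdorff space. The hypothesis of the theorem is the following.

\begin{defn}[{\cite[Definition 3.1]{Eckhardt}}]\label{defn:GNS}
A state on a unital C*-algebra $A$, with GNS triple $(\pi,H,\xi)$, is \textbf{GNS-faithful} if the vector state of $\xi$ is faithful on $\pi(A)''$, that is, if $\xi$ is separating for $\pi(A)''$.
\end{defn}

We do not require $\pi$ to be injective. We start from the standard description of such states by densities (cf.\ \cite[Lemma 3.2]{Eckhardt}), with a proof for completeness.

\begin{lemma}\label{lem:density}
Every GNS-faithful state $\phi$ on $A=C(X,M_n)$ has the form
\begin{equation}\label{eq:density}
\phi(h)=\int_X\Tr(gh)\,d\mu,
\end{equation}
where $\mu$ is a measure and $g:X\to M_n$ is a bounded Borel function with positive definite values.
\end{lemma}

\begin{proof}
Let $\mu$ represent the restriction of $\phi$ to $C(X)$. For $b\geq0$ in $M_n$, the positive functional $f\mapsto\phi(b\otimes f)$ is dominated by $\|b\|\mu$. So the Radon--Nikodym theorem gives \eqref{eq:density} with $g\geq0$ and $\Tr g=1$. The GNS representation is left multiplication on the closure of $Ag^{1/2}$ in $L^2(\mu;M_n)$, with $\xi=g^{1/2}$.

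Let $q(x)$ be the projection onto $\ker g(x)$. The Borel function $q$ is an almost everywhere limit of a bounded sequence in $A$, so multiplication by $q$ belongs to $\pi(A)''$. This operator kills $\xi$ and is therefore zero. Thus $qe_{jk}g^{1/2}=0$ almost everywhere for all matrix units $e_{jk}$. As $g(x)\neq0$, this forces $q=0$ almost everywhere. Redefine $g$ to be $1$ on the exceptional null set.
\end{proof}

The next lemma constructs the averages. It does not ask them to be close to the identity.

\begin{lemma}\label{lem:average}
Let $\phi$ be a positive functional of the form \eqref{eq:density}, with $\mu\neq0$ and $g$ bounded, Borel and positive definite. For each $\lambda>1$ there is a finite-rank UCP map $S$ on $C(X,M_n)$ such that $\phi\circ S\leq\lambda\phi$ and
\[
S(h)(x)=\int h\,d\nu_x
\]
for some probability measures $\nu_x\ll\mu$.
\end{lemma}

\begin{proof}
The open sets $\{a:b<a<\lambda b\}$, for $b>0$, cover the positive definite matrices, and countably many of them suffice. Take their preimages under $g$, make these disjoint, and discard the null ones. We obtain a finite or infinite sequence of disjoint Borel sets $Y_1,Y_2,\dots$ of positive measure, covering almost all of $X$, and matrices $b_k$ with $b_k<g<\lambda b_k$ on $Y_k$. In particular, the functions $f_k=1_{Y_k}$ satisfy
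\begin{equation}\label{eq:strict}
\int f_k\,g\,d\mu<\lambda\,\mu(Y_k)\,b_k .
\end{equation}

Each of these inequalities is strict, so it survives a sufficiently small $L^1(\mu)$-perturbation of the real function $f_k$. We use this twice. First, for $m$ large enough, we may replace $f_1$ by $1-(f_2+\dots+f_m)$. Now $f_1,\dots,f_m$ are the indicator functions of a finite Borel partition of $X$. Second, with $m$ fixed, we may replace them by a continuous partition of unity. Indeed, choose a compact subset $K_k$ of the $k$th piece for each $k$. A partition of unity subordinate to the open sets $X\setminus\bigcup_{j\neq k}K_j$ agrees with the indicator functions on $\bigcup_kK_k$, whose complement can be given arbitrarily small measure.

So \eqref{eq:strict} holds for a partition of unity $f_1,\dots,f_m$. Define
\[
S(h)=\sum_{k=1}^m\frac{f_k}{\mu(Y_k)}\int_{Y_k}h\,d\mu .
\]
This is a finite-rank UCP map of the required form. For $h\geq0$, we use \eqref{eq:strict} and then $b_k<g$ on $Y_k$ to get
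\[
\phi(S(h))=\sum_{k=1}^m\Tr\Big(\frac{\int f_k\,g\,d\mu}{\mu(Y_k)}\int_{Y_k}h\,d\mu\Big)
\leq\lambda\sum_{k=1}^m\int_{Y_k}\Tr(b_kh)\,d\mu\leq\lambda\phi(h).\qedhere
\]
\end{proof}

\begin{theorem}[Eckhardt, {\cite[Theorem 3.3]{Eckhardt}}]\label{thm:main}
For every compact Hausdorff space $X$ and every $n\in\mathbb N$, each GNS-faithful state $\phi$ on $A=M_n\otimes C(X)$ is CP-approximable.
\end{theorem}

\begin{proof}
Let $\mu$ and $g$ be as in Lemma \ref{lem:density}. Fix a finite set $\mathcal F$ in the unit ball of $A$ and $0<\epsilon<1$. Choose a partition of unity $(\rho_i)$ such that every $h\in\mathcal F$ varies by at most $\epsilon$ on each of the sets $U_i=\{\rho_i>0\}$, which we take to be nonempty.

The functional $\phi_i=\phi(\rho_i\,\cdot\,)$ has density $g$ with respect to the measure $\rho_i\mu$, which is concentrated on $U_i$. Lemma \ref{lem:average} gives a finite-rank UCP map $S_i$ such that $(1-\epsilon)\phi_i\circ S_i\leq\phi_i$ and each $S_i(h)(x)$ is an average of values of $h$ on $U_i$. (If $\rho_i\mu=0$, evaluation at any point of $U_i$ has these properties.) Then $S=\sum_i\rho_iS_i$ is a finite-rank UCP map with
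\begin{equation}\label{eq:S}
(1-\epsilon)\,\phi\circ S\leq\sum_i\phi_i=\phi
\qquad\text{and}\qquad
\|S(h)-h\|\leq\epsilon\quad(h\in\mathcal F).
\end{equation}
Hence $\omega=\phi-(1-\epsilon)\phi\circ S$ is a positive functional with $\omega(1)=\epsilon$. The map
\[
T(h)=(1-\epsilon)S(h)+\omega(h)1
\]
is therefore UCP and of finite rank. It satisfies $\phi\circ T=\phi$, and $\|T(h)-h\|\leq3\epsilon$ for $h\in\mathcal F$.
\end{proof}

Because the construction is local, it applies equally to homogeneous algebras that come from nontrivial bundles.

\begin{cor}\label{cor:homogeneous}
Every GNS-faithful state $\phi$ on a unital homogeneous C*-algebra $A$ is CP-approximable. Consequently, any reduced free product of such pairs $(A,\phi)$ has the CCAP.
\end{cor}

\begin{proof}
By \cite[Theorem 3.2]{Fell61}, $A$ is the algebra of continuous sections of a locally trivial $M_n$-bundle over a compact Hausdorff space $X$. Given $\mathcal F$ and $\epsilon$, choose $(\rho_i)$ so that over each $X_i=\operatorname{supp}\rho_i$ there is a trivialization in which every $h\in\mathcal F$ varies by at most $\epsilon$. Restriction maps $A$ onto $C(X_i,M_n)$. For $s\in C(X_i,M_n)$, regard $\rho_is$ as an element of $A$ by extending it by zero, and put $\psi_i(s)=\phi(\rho_is)$.

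Each nonzero $\psi_i$ is a multiple of a GNS-faithful state. To see this, let $(\pi,H,\xi)$ be the GNS triple of $\phi$ and let $c=\pi(\rho_i)^{1/2}$, which is central. The GNS von Neumann algebra of $\psi_i$ is the restriction of $\pi(A)''$ to $\overline{cH}$, with cyclic vector $c\xi$. If $y\in\pi(A)''$ and $yc\xi=0$, then $yc=0$, so $y$ restricts to zero.

Lemmas \ref{lem:density} and \ref{lem:average} now give averaging maps $S_i$ on $C(X_i,M_n)$ with $(1-\epsilon)\psi_i\circ S_i\leq\psi_i$; when $\psi_i=0$, use a point evaluation. The map $S(h)=\sum_i\rho_iS_i(h|_{X_i})$ satisfies \eqref{eq:S}, and we define $T$ as before.

For the last assertion, replace each factor by its image in the GNS representation. This image is again homogeneous with a GNS-faithful state, and the reduced free product is unchanged. Theorem \ref{thm:RX} then applies.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

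Eckhardt asks for a characterization of the CP-approximable states on a nuclear C*-algebra \cite[Question 4.1]{Eckhardt}. The two preceding sections provide one for faithful states on homogeneous algebras.

\begin{cor}\label{cor:converse}
A faithful, CP-approximable state on any unital C*-algebra is GNS-faithful. Thus a faithful state on a unital homogeneous C*-algebra is CP-approximable if and only if it is GNS-faithful.
\end{cor}

\begin{proof}
Let $p\in A^{**}$ be the support projection of the state $\phi$, and extend its GNS representation $\pi$ normally to $A^{**}$. Letting $T$ tend to the identity in Lemma \ref{lem:schwarz} gives $\phi(a^*(1-p)a)=0$, that is, $\pi(1-p)\pi(a)\xi=0$ for every $a\in A$. So $\pi(p)=1$. Since $\pi(p)$ is the support of the vector state of $\xi$ on $\pi(A)''$, that state is faithful. The second assertion now follows from Corollary \ref{cor:homogeneous}.
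\end{proof}

Faithfulness cannot be omitted here: a pure state on $M_2$ is CP-approximable but not GNS-faithful.

The necessity in Corollary \ref{cor:converse} uses nothing about the algebra, whereas our proof of sufficiency depends on central partitions of unity. That proof therefore does not address the following:

\begin{question}
Is every GNS-faithful state on a unital nuclear C*-algebra CP-approximable?
\end{question}

\end{document}
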